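\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\GG}{\mathbf G}
\newcommand{\UU}{\mathbf U}
\newcommand{\TT}{\mathbf T}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{A spectral gap on one-forms for the congruence covers\\
of every arithmetic ball quotient of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{A conjecture and a question}

Let $k$ be a totally real field and $\GG$ a simply connected, absolutely almost
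simple $k$-group. We assume that $G=\GG(k_{v_0})$ is $SU(n,1)$ at one real place
$v_0$, and that $\GG$ is compact at the other real places. Let $X$ be the complex
hyperbolic space of dimension $n$, with sectional curvatures in $[-4,-1]$.

A \emph{congruence subgroup} is a group $\GG(k)\cap K$, with $K$ compact and open
in $\GG(\Af)$. A manifold $M=\Lambda\bs X$ is \emph{arithmetic} if $\Lambda$ is
commensurable with such a group. Its \emph{congruence covers} are the covers
dominated by $(\Lambda\cap\Delta)\bs X$ for some congruence subgroup $\Delta$.
They need not be congruence manifolds. We write $\lambda_1^i$ for the bottom of
the non-zero spectrum of the Hodge Laplacian on square-integrable $i$-forms.

Clozel \cite{Cl03}, completing work that starts with Selberg, bounded
$\lambda_1^0$ uniformly from below on congruence manifolds. Conjecture A$^-$ of
Bergeron and Clozel \cite{BC05} asks for the same in all degrees $i\le n-1$. Their
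main spectral result, Theorem~3 of \cite{BC05}, proves it for $i=1$, with a
restriction when $n+1$ is a power of $2$. They later deduced the conjecture in all
degrees from the endoscopic classification \cite{BC17}; see \cite{BC13} for real
hyperbolic manifolds.

All these results require $\Lambda$ to be a congruence subgroup. For functions
the hypothesis can be removed. By a theorem of Brooks \cite{Br}, $\lambda_1^0$ is
bounded from below in the congruence covers of any arithmetic manifold
\cite[Th.~15.2.3]{BC05}, and Kelmer and Silberman \cite{KS} have given explicit
bounds. Bergeron and Clozel point out in \cite[\S15.2]{BC05} that they do not know
whether their Theorem~3 extends in the same way. In view of \cite{BC17}, the
complex case of the question they raise there reads as follows.

\medskip\noindent\textbf{Question.} \emph{Let $M$ be arithmetic and $i\le n-1$. Is
$\lambda_1^i$ bounded from below in the congruence covers of $M$?}

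\medskip\noindent
The argument of Brooks is special to functions, and the endoscopic classification
says nothing about forms on a non-congruence group. We know of no earlier result
on this question for $i\geq1$.

\subsection*{Description of the results}

We remove the congruence hypothesis from Theorem~3 of \cite{BC05} for all
$n\ge3$.

\begin{main}\label{T1}
Let $M$ be an arithmetic complex hyperbolic manifold of complex dimension
$n\ge3$, compact or not. There is $\varepsilon(M)>0$ such that
$$\lambda_1^1(M')\ge\varepsilon(M)$$
for every congruence cover $M'$ of $M$.
\end{main}

There is no condition on the level of $M'$. Theorem~\ref{T1} follows from a
stronger statement, which also covers the eigenvalue $0$. Let
$\Gamma=\GG(k)\cap K$ be a torsion-free congruence subgroup. A finite-dimensional
unitary representation of $\Gamma$ is a \emph{congruence representation} if it
extends continuously to $K$.

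\begin{main}\label{T2}
Assume $n\ge3$. Let $\rho$ be an irreducible representation of $\Gamma$ with finite
image which is not a congruence representation. There is $\varepsilon>0$ such
that, for all but finitely many irreducible congruence representations $V$, the
Laplacian on $1$-forms with coefficients in $\rho\otimes V$ has its spectrum in
$[\varepsilon,\infty)$.
\end{main}

\begin{maincor}\label{C3}
Assume $n\ge3$. Let $\Gamma'\subset\Gamma$ be a subgroup of finite index which is
dense in $K$. Then $b_1(\Gamma'\cap\Delta)-b_1(\Delta)$ is bounded as $\Delta$
ranges over the congruence subgroups of $\Gamma$.
\end{maincor}

Recall that $b_1(\Delta)$ itself is unbounded for the standard arithmetic groups
\cite[Th.~15.2.1]{BC05}.

\medskip
Here is the plan of the proof. Suppose that $f$ is an almost harmonic $(1,0)$-form
with values in $\Hom(V,\rho)$, where $\dim V$ is large. The product $f^*f$ has
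congruence coefficients, so automorphic theory applies to it; Section~2 extracts
the bounds we need. The opposite product $ff^*$ has coefficients in $\End\rho$. In
Section~3 we show that the known bound $\lambda_1^0\ge4(n-1)$ is exactly strong
enough to make $ff^*$ almost parallel. In Section~4 we apply this to the Hecke
translates of $f$, and find that $\rho$ is almost isomorphic to its own
translates. In Section~5 we use three primes at once to obtain exact isomorphisms.
In Section~6 we conclude that $\rho$ is a congruence representation.

Several ideas are borrowed. Comparing two contractions of a product of four
eigenforms is the starting point of the ``bootstrap'' of \cite{KMP}. The majority
vote of Section~5 is modelled on the self-correction of Blum, Luby and Rubinfeld
\cite{BLR}. Serre \cite{Th} first linked Hecke correspondences on non-congruence
groups to the congruence subgroup problem. The use of tori in Section~6 is adapted
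from Prasad and Rapinchuk \cite{PR16}.

Like \cite{BC17}, we rely on Mok's classification \cite{Mok}, whose remaining
inputs are supplied by \cite{AGIKMS,HD}. When $\GG$ is the group of a hermitian
form over a quaternion division algebra ($d=2$ below), and only then, we also use
the Margulis--Platonov conjecture for $\GG$ as established in the recent preprint
\cite{OAI}. Our constants are not explicit. The Question remains open for $n=2$
and in degrees $i\ge2$, and we do not treat real hyperbolic manifolds.

\section{Preliminaries}

From now on $n\ge3$ and $N=n+1$.

\subsection{Description of the group}

There are a CM quadratic extension $E/k$, a central division algebra $D$ of degree
$d$ over $E$ with an involution of the second kind, and a hermitian space $W$ of
dimension $N/d$ over $D$, such that $\GG=SU(W)$ \cite{PlR}. Put $\UU=U(W)$. These
groups are anisotropic unless $k=\mathbb Q$ and $d=1$. In that case the proper Levi
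subgroup of $\UU$ is $E^\times\times U(N-2)$. By strong approximation, $\GG(k)$ is
dense in $\GG(\Af)$.

\subsection{Forms with coefficients}

Quotients by lattices carry the invariant probability measure, and operators carry
the Hilbert--Schmidt norm. Let $\sigma$ be a finite-dimensional unitary
representation of a lattice $\Delta\subset G$. Then $L^2(\Delta\bs G,\sigma)$
consists of functions satisfying $\varphi(\delta x)=\delta\varphi(x)$, and $R$
denotes right translation.

We realise $X$ as the unit ball in $\C^n$, and write $K_\infty$ for the stabiliser
of $0$. A form with coefficients in $\sigma$ is an equivariant form $\omega$ on
$X$. For $x\in G$, let $\omega_I(x)$ be the coefficients of $x^*\omega$ at $0$ in
the basis built from the $dz_i$ and $d\bar z_i$. We declare this basis to be
orthonormal.

Most of our objects depend on an index $j\to\infty$, which we usually omit.
Constants implied by $\ll$ do not depend on $j$. A bounded sequence of vectors
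$\xi$ in unitary representations of $G$ is \emph{asymptotically invariant} if
$\|R(g)\xi-\xi\|\to0$ uniformly on compact subsets of $G$. We use two known
results.

\begin{itemize}
\item[(G1)] On a congruence quotient of $X$ one has $\lambda_1^0\ge4(n-1)$, and
$\lambda_1^1,\lambda_1^2$ are at least a positive constant depending only on $n$
\cite[\S\S2--3]{BC17}. The same therefore holds with coefficients in a congruence
representation.
\item[(G2)] Fix a representation $\sigma$ of $\Gamma$ with finite image. If
$\Delta_j\subset\Gamma$ are congruence subgroups, an asymptotically invariant
sequence in $L^2(\Delta_j\bs G,\sigma)$ is within $o(1)$ of constant functions with
values in $\sigma^{\Delta_j}$. This is \cite[Th.~15.2.3]{BC05} for $\ker\sigma$,
applied after averaging over $K_\infty$.
\end{itemize}

\begin{lem}\label{Lp}
Let $\sigma$ be a finite-dimensional unitary representation of $\Gamma$. The
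spectrum on $1$-forms with coefficients in $\sigma$ is discrete below $(n-1)^2$.
If $f$ is an eigenform with $\|f\|_2=1$ and eigenvalue $\lambda\le1/10$, then
$\|f\|_5+\|df\|_5$ is bounded in terms of $\Gamma$ alone. In particular
$\|df\|_4\to0$ as $\lambda\to0$, uniformly in $\sigma$.
\end{lem}

\begin{proof}
Interior elliptic estimates apply to each coordinate on $X$, so their constants do
not depend on $\sigma$. This settles the compact case. In general it gives
$\|df\|_5\ll\|f\|_5$, and it remains to estimate $f$ in a cusp.

The cusp group $\Gamma_\infty$ is amenable. The twisted spectrum of
$\Gamma_\infty\bs X$ on $1$-forms is thus contained in that of $X$, which is
$[(n-1)^2,\infty)$ \cite[Th.~4.1.1]{BC05}. This proves discreteness. Let $t$ be the
depth in the cusp, $\chi$ a cut-off function for the cusp, $\alpha=n-11/10$, and
$\phi=\chi e^{\alpha\min(t,t_0)}$. Integration by parts gives
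$$(n-1)^2\|\phi f\|^2\le\lambda\|\phi f\|^2+\big\||\nabla\phi|\,f\big\|^2 .$$
Since $\alpha^2+1/10<(n-1)^2$, letting $t_0\to\infty$ gives
$\|e^{\alpha t}f\|\ll1$. A unit ball at depth $t$ maps to the cusp with
multiplicity $O(e^{2nt})$, so $|f|\ll e^{(n-\alpha)t}$. As $3(n-\alpha)\le2\alpha$,
we get $\|f\|_5\ll1$. The last assertion follows from $\|df\|_2^2\ll\lambda$ by
interpolation.
\end{proof}

\subsection{Hecke operators}

Fix an irreducible representation $\rho$ of $\Gamma$ with finite image $Q$. A prime
$\ell$ of $k$, of norm $q$, is \emph{good} if it splits in $E$, if
$\UU(k_\ell)=GL_N(k_\ell)$, if $K=K_\ell\times K^\ell$ with
$K_\ell=SL_N(\mathcal O_\ell)$, and if $q$ is at least $4^5$ and prime to $|Q|$.
Almost all split primes are good. Put $m=(q^N-1)/(q-1)$.

Let $Y_\ell=SL_N(k_\ell)/K_\ell$ be the set of lattices of volume one in
$k_\ell^N$. Two of them are \emph{adjacent} if both have index $q$ in their sum.
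Each lattice has $m(m-1)$ neighbours. The group $SL_N(k_\ell)$ is transitive on
ordered adjacent pairs, and a diagonal matrix with entries
$\varpi_\ell,\varpi_\ell^{-1},1,\dots,1$ moves $y_0=\mathcal O_\ell^N$ to a
neighbour. Fix a lattice $\mathfrak z$ containing $y_0$ with index $q$. Its
stabiliser is doubly transitive on the $m$ lattices $y\in Y_\ell$ contained in
$\mathfrak z$, and any two of these determine $\mathfrak z$.

Let $\Delta\subset\Gamma$ be a congruence subgroup with closure $K_\ell\times K'$.
Put $\Delta[\ell]=\GG(k)\cap(\GG(k_\ell)\times K')$, and let $\Delta^{\mathfrak z}$
be the stabiliser of $\mathfrak z$ in $\Delta[\ell]$. A function $\varphi$ on
$\Delta\bs G$ extends uniquely to a $\Delta[\ell]$-equivariant family
$(\varphi_y)_{y\in Y_\ell}$ with $\varphi_{y_0}=\varphi$. Set
$$T\varphi=\frac1m\sum_{y\subset\mathfrak z}\varphi_y\ \in
L^2(\Delta^{\mathfrak z}\bs G).$$
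This operator commutes with $G$. The same definition applies with coefficients in a
representation of $K^\ell$. On the kernel of that representation, $T$ acts
coordinate by coordinate.

\section{Consequences of the endoscopic classification}

\begin{prop}\label{hecke}
Let $\ell$ be a good prime and $\Delta$ be as above.
\begin{enumerate}
\item[\rm(a)] If $\varphi\in L^2(\Delta\bs X)$ has mean zero, then
$\|T\varphi\|\le Nq^{-1}\|\varphi\|$.
\item[\rm(b)] If $\varphi$ is a primitive harmonic $L^2$ form of type $(1,1)$, then
$\|T\varphi\|\ge(4q)^{-1}\|\varphi\|$.
\item[\rm(c)] If $d\ge3$, every form as in {\rm(b)} is zero.
\end{enumerate}
\end{prop}

Arguments of this kind are familiar: compare \cite{BMM} for (b) and \cite{Cl93} for
(c).

\begin{proof}
\emph{Reduction to representations.} The integral points of $U(1)$ form a finite
group. After shrinking the level away from $\ell$, we may therefore regard
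$\Delta\bs X$ as a connected component of an adelic quotient of $\UU$ with level
$GL_N(\mathcal O_\ell)$ at $\ell$. Extend $\varphi$ by zero. Up to a right
translation, $T$ is the normalised Hecke operator attached to
$\mathrm{diag}(\varpi_\ell,1,\dots,1)$ or to its inverse. On a representation $\pi$
with Satake parameter $t$ at $\ell$, it multiplies norms by
\begin{equation}\label{eig}
q^{(N-1)/2}\,|\tr t|/m,\qquad\text{where } q^{N-1}\le m\le 2q^{N-1}.
\end{equation}
In (a), $\pi_{v_0}$ is spherical with eigenvalue $n^2-s^2$, and
$s\in i\R\cup[0,n-2]$ by (G1). In (b) and (c), it is the non-tempered cohomological
representation $V_{1,1}$ of \cite[Th.~2.5.1]{BC05}.

Suppose first that $\pi$ is a constituent of a representation unitarily induced
from the proper Levi subgroup of $\UU$. This covers the continuous spectrum. Then
$\pi_{v_0}$ is tempered, so we are in case (a). Also $\pi_\ell$ comes from a unitary
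representation of $GL_1\times GL_{N-2}\times GL_1$. The eigenvalues of $t$ thus
have modulus at most $q^{(N-3)/2}$, which suffices.

Any other $\pi$ has a positive coefficient in the discrete part of the trace
formula. We apply the stabilisation of that formula \cite{Ar} and the stable
multiplicity formula \cite[Th.~5.1.2]{Mok}. They give an endoscopic group
$H=U^*(N_1)\times U^*(N_2)$, possibly with $N_2=0$, and a global parameter $\psi'$
of $H$, with the following property. At every place $v$, the representation $\pi_v$
occurs in the transfer to $\UU(k_v)$ of the stable character $\Theta_{\psi'_v}$ of
\cite[Th.~3.2.1]{Mok}. The image of $\psi'$ in $GL_N/E$ is
$$\psi=\boxplus_i\ \tau_i\boxtimes[a_i],$$
where $\tau_i$ is unitary cuspidal on $GL_{n_i}/E$, and $[a]$ is the
$a$-dimensional irreducible representation of $SL_2$.

At $\ell$ the transfer is parabolic induction, so $t$ is the Satake parameter of
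$\psi$. At $v_0$ the transfer respects infinitesimal characters. The component of
$\tau_i$ at $v_0$ is induced from characters $z^x\bar z^{x'}$ with $x-x'\in\Z$.
Each of these contributes a segment of length $a_i$ and centre $x$ to the
infinitesimal character of $\pi_{v_0}$. By \cite{JS}, we have
$|\mathrm{Re}(x+x')|<1$, and the Satake eigenvalues of $\tau_i$ have modulus at
most $q^{1/2}$.

\emph{Proof of} (a). The infinitesimal character is
$$\Big(\frac s2,\ \frac{N-3}2,\frac{N-5}2,\dots,\frac{3-N}2,\ -\frac s2\Big).$$
The real parts of its entries are at most $(N-3)/2$ in absolute value, so
$a_i\le N-2$. Hence the eigenvalues of $t$ coming from the $i$-th summand have
modulus at most $q^{(N-3)/2}$ if $n_i=1$. The same holds if $a_i\le N-3$. As
$n_ia_i\le N$, the only remaining possibility is $N=4$ and
$\psi=\tau\boxtimes[2]$.

In that case $H=U^*(4)$, and both segments are $\{1/2,-1/2\}$. Thus $x=x'=0$ for
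both characters, and $\psi_{v_0}$ factors through the Levi subgroup $GL_2(\C)$ of
$U(2,2)$. Its stable character is induced from that subgroup. It is therefore
supported on tori of split rank two, which do not transfer to $U(3,1)$. Its
transfer is zero, so this case does not occur. Now (a) follows from \eqref{eig}.

\emph{Proof of} (b). Here the infinitesimal character is that of the trivial
representation. Each $x$ lies in $\frac12\Z$, whence $x'=-x$, and $\psi'_{v_0}$ is
an Adams--Johnson parameter. By \cite{AMR}, its stable character is the one defined
by Adams and Johnson. By \cite{AJ}, the transfer is a combination of
representations $A_{\mathfrak q}$ whose Levi factors are unitary groups with sizes
given by the successive segments. One obtains $V_{1,1}$ only if the non-compact
factor is $U(n-2,1)$, with one coordinate on each side of it. Hence
\begin{equation}\label{psi}
\psi=\chi\boxtimes[N-2]\ \boxplus\ \psi_2,
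\end{equation}
where $\chi$ is a unitary character and $\psi_2$ is either cuspidal on $GL_2$ or a
sum of two unitary characters. The eigenvalues coming from the first summand all
have the same argument. Applying \cite{LRS} to $\psi_2$ gives
$$|\tr t|\ge q^{(N-3)/2}-2q^{3/10}\ge\tfrac12q^{(N-3)/2}.$$
With \eqref{eig}, this proves (b).

\emph{Proof of} (c). If $d\ge3$, there is a place $v$, split in $E$, where $D$ has
local index $d_v\ge3$. By \eqref{psi}, $\Theta_{\psi'_v}$ is supported on elements
of $GL_N(k_v)$ whose characteristic polynomial has a factor of degree $2$. For a
regular semisimple element of $\UU(k_v)$, all factors have degree divisible by
$d_v$. The transfer is therefore zero, a contradiction.
\end{proof}

\section{Rigidity of almost holomorphic forms}

For a form $\omega$ with values in $\Hom(V,\sigma)$, put
$P(\omega)=\sum_I\omega_I^*\omega_I$. This is a $K_\infty$-invariant function whose
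values are positive operators on $V$. For equivariant functions $a,b$ with values
in $\Hom(V,\sigma)$, we have
\begin{equation}\label{cross}
\|ab^*\|^2=\langle a^*a,\,b^*b\rangle .
\end{equation}
We also use that $\tr(AB)$ is increasing in each of the positive operators $A$ and
$B$.

\begin{prop}\label{rigid}
Consider a sequence of lattices $\Delta\subset G$, of finite-dimensional unitary
representations $V,\sigma$ of $\Delta$, and of non-zero eigenforms $f$ of type
$(1,0)$ with coefficients in $\Hom(V,\sigma)$. Suppose that the eigenvalues lie in
$[0,1]$ and that $P=P(f)$ is in $L^2$. Let $P_0$ be the projection of $P$ on the
constant functions. Assume that
\begin{enumerate}
\item[\rm(i)] the Laplacian on sections of $\End V$ has no spectrum in
$(0,4(n-1))$;
\item[\rm(ii)] $\|P_0\|+\|P(\bar\partial f)\|=o(\|P\|)$.
\end{enumerate}
Put $h=f_2f_2^*\in L^2(\Delta\bs G,\End\sigma)$. Then $h/\|P\|$ is asymptotically
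invariant.
\end{prop}

\begin{proof}
Normalise $\|P\|=1$ and fix $r<1$.

\emph{Local estimates.} Let $\omega$ be $f$ or $\bar\partial f$; both are
eigenforms. Let $a(x)$ be a derivative, of fixed order, of a coefficient of
$x^*\omega$ at a point of the ball $|z|\le r$. Apply interior elliptic estimates to
$\omega v$ for each $v\in V$. This gives the operator inequality
$a^*a\le C\int_{\mathcal B}R(g)P(\omega)\,dg$, where $C$ and the compact set
$\mathcal B\subset G$ depend only on $n$, $r$ and the order. So
$\|a^*a\|\ll\|P(\omega)\|$. By \eqref{cross}, for two such functions $a,b$,
\begin{equation}\label{local}
\|ab^*\|\ll1,\qquad\text{and}\qquad
\|ab^*\|=o(1)\ \text{ if $a$ or $b$ comes from }\bar\partial f .
\end{equation}

\emph{A kernel on the disc.} For $z$ in the unit disc, let $u(z)$ be the function
on $G$ whose value at $x$ is the coefficient of $dz_2$ in $x^*f$ at
$(z,0,\dots,0)$. Define
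$$\Psi(z,w)=(1-z\bar w)\,u(z)u(w)^*\ \in L^2(\Delta\bs G,\End\sigma).$$
By \eqref{local}, $\Psi$ is smooth and its derivatives are bounded for
$|z|,|w|\le r$. Those involving $\partial_{\bar z}$ or $\partial_w$ are $o(1)$
there. Also $\Psi(0,0)=h$.

An element $g=\left(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right)$
of $SU(1,1)\subset G$ acts on $X$ by
$$z_1\mapsto\frac{az_1+b}{\bar bz_1+\bar a},\qquad
z_i\mapsto\frac{z_i}{\bar bz_1+\bar a}\quad(i\ge2).$$
Hence $R(g)u(z)=(\bar bz+\bar a)^{-1}u(gz)$, and
\begin{equation}\label{equiv}
\Psi(gz,gw)=R(g)\Psi(z,w).
\end{equation}

\emph{An upper bound independent of $r$.} Put $\Phi(z)=\Psi(z,0)$, and let
$g\in SU(1,1)$ send $0$ to $z$. By \eqref{cross},
$$(1-|z|^2)\|\Phi(z)\|^2=\langle R(g)(f_2^*f_2),f_2^*f_2\rangle
\le\langle R(g)P,P\rangle .$$
By (i), the last term is at most $\|P_0\|^2+\phi(z)$, where $\phi$ is the spherical
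function with eigenvalue $4(n-1)$:
$$\phi(z)=(1-|z|^2)\int_{S^{2n-1}}\frac{d\zeta}{|1-z\bar\zeta_1|^{2}} .$$
Since $n\ge3$, this integral is bounded on the whole disc, say by $C_n$. Therefore
\begin{equation}\label{upper}
\|\Phi(z)\|^2\le C_n+o(1)\qquad(|z|\le r).
\end{equation}

\emph{The derivative at the origin.} Let $p=\|\partial_z\Psi(0,0)\|$. By
\eqref{equiv} for rotations, the norm of $\partial_z\Psi(0,w)$ depends only on
$|w|$. As $\partial_w\partial_z\Psi=o(1)$, the Cauchy--Pompeiu formula shows that
the mean of $\partial_z\Psi(0,w)$ over a circle centred at $0$ is
$\partial_z\Psi(0,0)+o(1)$. So $\|\partial_z\Psi(0,w)\|\ge p-o(1)$ for $|w|\le r$.
Now differentiate \eqref{equiv}, for an element $g$ which sends $z$ to $0$. We
obtain
$$\|\partial_z\Phi(z)\|\ge\frac{p-o(1)}{1-|z|^2}\qquad(|z|\le r).$$
Consequently
$$\partial_z\partial_{\bar z}\|\Phi\|^2
=\|\partial_z\Phi\|^2+\|\partial_{\bar z}\Phi\|^2
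+2\,\mathrm{Re}\langle\partial_z\partial_{\bar z}\Phi,\Phi\rangle
\ge\frac{p^2}{(1-|z|^2)^2}-\eta$$
on this disc, for a constant $\eta=o(1)$. The function
$\|\Phi\|^2+p^2\log(1-|z|^2)+\eta|z|^2$ is thus subharmonic, and it is
non-negative at $0$. The maximum principle and \eqref{upper} give
$$p^2\log\frac1{1-r^2}\le C_n+o(1).$$
Since $r<1$ was arbitrary, $p\to0$.

\emph{Conclusion.} For $g\in SU(1,1)$ we have $R(g)h=\Psi(g0,g0)$. The
$\partial_z$-derivative of $z\mapsto\Psi(z,z)$ at $0$ has norm $p+o(1)$, and the
$\partial_{\bar z}$-derivative is its adjoint. So $\|R(g)h-h\|\to0$ for
$g\in SU(1,1)$. By \eqref{local}, the positive definite functions
$\langle R(g)h,h\rangle$ on $G$ are bounded and equicontinuous. Any limit of them
is the matrix coefficient of a vector fixed by $SU(1,1)$. That vector is fixed by
$G$ \cite{HM}, so the limit is constant.
\end{proof}

\section{Small eigenvalues and Hecke translates}

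Let $Y=\GG(k)/\Gamma=\GG(\Af)/K$, with base point $y_0$. The fibres of
$\GG(k)\times_\Gamma\rho\to Y$ form an equivariant family of hermitian spaces
$\rho_y$. For a good prime $\ell$, an \emph{$\ell$-edge} is an ordered pair
$e=(y,y')$ of points of $Y$ which are adjacent at $\ell$ and agree away from
$\ell$. The group $\GG(k)$ is transitive on $\ell$-edges. We write
$\Gamma_y,\Gamma_e$ for stabilisers in $\GG(k)$.

We say that $\rho$ is \emph{stable at $\ell$} if $\rho_y\cong\rho_{y'}$ as
$\Gamma_e$-modules. We say that $\rho$ is \emph{asymptotically stable} along a
sequence of good primes if the spaces $L^2(\Gamma_e\bs G,\Hom(\rho_y,\rho_{y'}))$
contain an asymptotically invariant sequence of unit vectors.

\begin{prop}\label{asymp}
Let $V$ run through a sequence of irreducible congruence representations with
$\dim V\to\infty$. Suppose that there are eigenforms $f$ of type $(1,0)$ and norm
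$1$, with coefficients in $\Hom(V,\rho)$, whose eigenvalues tend to $0$. Then
$d\le2$. Moreover $\rho$ is asymptotically stable along every sequence of good
primes $\ell$ such that $K_\ell$ acts trivially on $V$, $q\to\infty$ and
$q^2=o(\dim V)$.
\end{prop}

\begin{proof}
Put $h_{ij}=f_if_j^*$, $h=h_{22}$ and $P=P(f)$. Let $F=f^*\wedge f$ be the
$(1,1)$-form with coefficients $F_{ij}=f_i^*f_j$ in $\End V$. Cyclicity of the
trace gives
\begin{equation}\label{norms}
\|F\|^2=\Big\|\sum_ih_{ii}\Big\|^2,\qquad\|P\|^2=\sum_{i,j}\|h_{ij}\|^2 .
\end{equation}
Let $F_{\rm pr}$ be the projection of $F$ on the primitive harmonic forms.

\emph{Step 1: $\|F_{\rm pr}\|\gg1$.} The $h_{ii}$ are $K_\infty$-translates of $h$.
So $\int\tr h=1/n$, and $\|P\|^2\ge\|h\|^2\ge1/(n^2\dim\rho)$. By Lemma~\ref{Lp},
$$\|P\|\ll1,\qquad\|P(\bar\partial f)\|=o(1),\qquad\|dF\|=o(1).$$
By Schur's lemma, $P_0$ is the scalar operator of trace $1$, so
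$\|P_0\|=(\dim V)^{-1/2}$. In view of (G1), Proposition~\ref{rigid} applies and $h$
is asymptotically invariant. The $K_\infty$-translates of $h$ are the functions
$\sum b_i\bar b_jh_{ij}$, for the unit vectors $b\in\C^n$. By polarisation,
$\|h_{ij}-\delta_{ij}h\|\to0$. Then \eqref{norms} gives
\begin{equation}\label{HR}
\|F\|^2-\|P\|^2=(n^2-n)\|h\|^2+o(1)\gg1 .
\end{equation}

Let $\kappa$ be the K\"ahler form. For a $2$-form $\alpha$ with coefficients in
$\End V$, put $I(\alpha)=c_n\int\tr(\alpha\wedge\alpha^*)\wedge\kappa^{n-2}$. We
choose $c_n$ so that, in type $(1,1)$,
$$I(\alpha)=\|\alpha\|^2-\Big\|\sum_i\alpha_{ii}\Big\|^2 .$$
This is at most the squared norm of the primitive part of $\alpha$. By (G1) in
degree $2$, $F$ is within $o(1)$ of its projection on the closed forms. By Stokes'
theorem, $I$ takes the same value on a closed $L^2$ form and on its harmonic part.
Hence $I(F)\le\|F_{\rm pr}\|^2+o(1)$. Since $I(F)$ is the left side of \eqref{HR},
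Step~1 follows. Proposition~\ref{hecke}(c) now shows that $d\le2$.

\emph{Step 2: the translates of $f$.} The group $\Gamma[\ell]$ acts on $V$ through
$K^\ell$. So $f$ extends to a $\Gamma[\ell]$-equivariant family of forms $f^y$,
$y\in Y_\ell$, with values in $\Hom(V,\rho_y)$. Put
$$\sigma=\bigoplus_{y\subset\mathfrak z}\rho_y,\qquad
\mathbf f=m^{-1/2}(f^y)_{y\subset\mathfrak z},\qquad
\mathbf h=\mathbf f_2\mathbf f_2^* .$$
Then $\mathbf f$ is an eigenform for $\Gamma^{\mathfrak z}$ with coefficients in
$\Hom(V,\sigma)$, and
$$P(\mathbf f)=TP,\qquad P(\bar\partial\mathbf f)=TP(\bar\partial f),\qquad
\mathbf f^*\wedge\mathbf f=TF .$$
The constant parts of $TP$ and $TP(\bar\partial f)$ have norm
$O((\dim V)^{-1/2})=o(q^{-1})$. Proposition~\ref{hecke}(a) therefore gives
$$\|P(\mathbf f)\|\ll q^{-1},\qquad\|P(\bar\partial\mathbf f)\|=o(q^{-1}).$$
The operator $T$ commutes with the primitive harmonic projection. By \eqref{norms}
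for $\mathbf f$, Proposition~\ref{hecke}(b) and Step~1,
$$n\|P(\mathbf f)\|\ge n\|\mathbf h\|\ge\|TF\|\ge\|TF_{\rm pr}\|\gg q^{-1}.$$
Proposition~\ref{rigid} thus applies to $\mathbf f$, and $\mathbf h/\|\mathbf h\|$
is asymptotically invariant.

The part of $\mathbf h$ in $\bigoplus_y\End\rho_y$ has squared norm $\|h\|^2/m$.
This is $o(q^{-2})$, because $m\ge q^3$. So we may discard that part. By double
transitivity, the remaining part lies in a representation of $G$ isomorphic to
$L^2(\Gamma_e\bs G,\Hom(\rho_y,\rho_{y'}))$.
\end{proof}

\section{From asymptotic stability to stability}

The primes in Proposition~\ref{asymp} must avoid the level of $V$, so they cannot
be kept fixed. The volume of $\Gamma_e\bs G$ then grows, and almost invariant
vectors do not by themselves produce invariant ones. Two auxiliary primes overcome
this.

\begin{prop}\label{cube}
Let $\ell_1,\ell_2,\ell_3$ be three sequences of good primes, distinct for each
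index, with norms $q_1\to\infty$ and $q_2,q_3\ge q_1^N$. If $\rho$ is
asymptotically stable along each of them, then $\rho$ is stable at $\ell_1$ for
infinitely many indices.
\end{prop}

\begin{proof}
We pass to subsequences freely. An $\ell_a$-edge and an $\ell_b$-edge with the same
origin, $a<b$, span a \emph{square} in $Y$. The group $\GG(k)$ is transitive on the
squares of each type.

The stabiliser of an edge or square with origin $y_0$ maps onto $Q$. Indeed, it
contains a normal subgroup $\Gamma''$ of $\Gamma$ such that $\Gamma/\Gamma''$ is a
finite quotient of $K_{\ell_1}\times K_{\ell_2}\times K_{\ell_3}$. This quotient is
generated by elementary matrices, whose orders are prime to $|Q|$. So
$Q/\rho(\Gamma'')$ is trivial. In particular, the only elements of $\End\rho$ fixed
by such a stabiliser are the scalars.

\emph{Rounding.} Fix $a\in\{1,2,3\}$, and let $\xi$ be asymptotically invariant
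unit vectors for an $\ell_a$-edge $e=(y_0,y')$. The identification of
$\Hom(\rho_{y_0},\rho_{y'})$ with $\End\rho$ is well defined up to multiplication
by $Q$ on both sides. For $A\in\End\rho$, the distance from $\xi(x)$ to the finite
set $QAQ$ is thus an asymptotically invariant function on $\Gamma_e\bs G$. By (G2)
it is within $o(1)$ of a constant. Taking $A=0$ shows that $|\xi|\to1$ in $L^2$.
Now take $A$ in the support of a limit law of $Q\xi(x)Q$. Then $|A|=1$ and the
constant tends to $0$.

We may therefore replace $\xi$ by a measurable equivariant function with values in
the fixed finite set $QAQ$. Asymptotic invariance now means that
\begin{equation}\label{slow}
\mathrm{Prob}_x\big(\xi(xg)\ne\xi(x)\big)=o(1),
\end{equation}
uniformly for $g$ in compact sets. Applying (G2) to $\xi^*\xi$ shows that $A^*A$ is
a scalar, so $A$ is invertible. By equivariance we obtain isomorphisms
$\xi_{y,y'}(x):\rho_y\to\rho_{y'}$ for all edges of the three types.

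Consider a square of type $(a,b)$ with origin $y_0$. Composing the four
isomorphisms around it gives its \emph{holonomy}, a function with values in a fixed
finite subset of $\End\rho$. By \eqref{slow} the holonomy is asymptotically
invariant, so by (G2) it is close to a scalar. As its set of values is finite,
there is a scalar $c_{ab}$ such that
\begin{equation}\label{flat}
\mathrm{Prob}_x\big(\text{holonomy}\ne c_{ab}\big)=o(1).
\end{equation}

\emph{The domain $\Omega$.} Fix an $\ell_1$-edge $e=(y,y')$. If $\GG$ is
anisotropic, put $\Omega=G$. Otherwise fix a $\Gamma$-invariant family of open
horoballs, one at each cusp, at mutual distances at least $1$. Translating it by
$\GG(k)$ gives families $\mathcal H_y$ and $\mathcal H_{y'}$. Let $\Omega$ be the
set of $x\in G$ such that $x\cdot0$ lies in no horoball of either family. This set
is $\Gamma_e$-invariant.

It is also non-empty and path connected. In Heisenberg coordinates on a horosphere,
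the horoballs of the other family with different centres cut out a locally finite
family of bounded convex sets with disjoint closures. The complement of these sets
is non-empty and path connected. Applied to the larger of two concentric horoballs,
this gives points of $\Omega$. Two points of $\Omega$ can be joined by a path
avoiding $\mathcal H_y$, and we then reroute that path along the boundary of each
horoball of $\mathcal H_{y'}$ which it meets.

Let $B=\{g\in G:\mathrm{dist}(g\cdot0,0)\le1\}$. For $x_0\in\Omega$, the set $x_0B$
maps to $\Gamma_y\bs G$ and to $\Gamma_{y'}\bs G$ with multiplicity $O(1)$.

\emph{A random cube.} Choose uniformly and independently an $\ell_2$-edge and an
$\ell_3$-edge with origin $y$. Together with $e$ they span a cube. Label its
vertices by $\{0,1\}^3$, with $y=000$ and $y'=100$. Define two maps
$\rho_y\to\rho_{y'}$ by
$$H_2=\xi_{100,110}^{-1}\,\xi_{010,110}\,\xi_{000,010},\qquad
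H_3=\xi_{100,101}^{-1}\,\xi_{001,101}\,\xi_{000,001}.$$

\medskip\noindent\textbf{Fact.} \emph{Let $\mathfrak c$ be one of the six edges in
these formulas, or one of the four faces not containing $e$. Let $\beta$ be a
$\GG(k)$-invariant function on $G\times\{\text{cells of the type of }\mathfrak
c\}$, with values in $[0,1]$ and mean $o(1)$. If $x$ is uniform in $x_0B$, the
expectation of $\beta(x,\mathfrak c)$ is $o(1)$, uniformly for $x_0\in\Omega$.}

\medskip
If $\mathfrak c$ has no side in the direction $\ell_1$, its origin is $y$ or $y'$.
Averaging over the cube gives a non-negative function of mean $o(1)$ on
$\Gamma_y\bs G$ or $\Gamma_{y'}\bs G$. Bounded multiplicity then gives the Fact.

Otherwise, the $\ell_1$-edge at the origin of $\mathfrak c$ is obtained from $e$ by
one random step in a direction $a\in\{2,3\}$. Averaging over the remaining
direction gives a function $\beta'$ on $\Gamma_e\bs G$, with values in $[0,1]$ and
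mean $o(1)$. As $BK_\infty=B$, we may assume that $\beta'$ is
$K_\infty$-invariant. We must average $\mathcal A\beta'$ over $x_0B$, where
$\mathcal A$ is the normalised adjacency operator at $\ell_a$. Now
$T^*T=m^{-1}+(1-m^{-1})\mathcal A$. By Proposition~\ref{hecke}(a), $\mathcal A$ has
norm $O(q_a^{-2})$ on the functions of mean zero on $\Gamma_e\bs X$. By the
Cauchy--Schwarz inequality, the average over $x_0B$ is
$$\int\beta'+O\big([\Gamma_y:\Gamma_e]^{1/2}q_a^{-2}\big)
=o(1)+O(q_1^{N-1}q_a^{-2})=o(1).$$
This proves the Fact.

\emph{The majority vote.} Let $x,x'$ be independent and uniform in $x_0B$. The four
faces not containing $e$ form a disc, bounded by the two paths which define $H_2$
and $H_3$. By \eqref{flat} and the Fact, there is a non-random scalar $c$ such that
$H_2(x)=cH_3(x)$ with probability $1-o(1)$. Apply the Fact also to the proportion
of $g\in B^{-1}B$ for which $\xi(xg)\ne\xi(x)$. By \eqref{slow}, we get
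$H_3(x)=H_3(x')$ with probability $1-o(1)$.

The random variables $H_2(x)$ and $cH_3(x')$ are independent, and they agree with
probability $1-o(1)$. So for large index, and for \emph{every} $x_0\in\Omega$, there
is a unique isomorphism $\mu(x_0):\rho_y\to\rho_{y'}$ such that $H_2(x)=\mu(x_0)$
with probability at least $9/10$. If $x_0B$ and $x_0'B$ share half of their volume,
then $\mu(x_0)=\mu(x_0')$. Thus $\mu$ is locally constant, hence constant on
$\Omega$. By uniqueness, $\mu(\gamma x_0)=\gamma\mu(x_0)\gamma^{-1}$ for
$\gamma\in\Gamma_e$. The value of $\mu$ is therefore an isomorphism of
$\Gamma_e$-modules.
\end{proof}

\section{The congruence kernel}

Call a set $S$ of primes of $k$ \emph{ample} if, for every finite Galois extension
$L'/k$ containing $E$ and every $\theta\in\mathrm{Gal}(L'/E)$, infinitely many
primes of $S$ have Frobenius conjugate to $\theta$.

\begin{prop}\label{csp}
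Assume $d\le2$. If $\rho$ is stable at every prime of an ample set $S$ of good
primes, then $\rho$ is a congruence representation.
\end{prop}

Let $\widehat G$ be the completion of $\GG(k)$ with respect to the subgroups of
finite index of $\Gamma$. It sits in an exact sequence
$$1\to\mathcal C\to\widehat G\to\GG(\Af)\to1,$$
where $\mathcal C$ is the congruence kernel. The group $\widehat G$ acts
continuously on the family $(\rho_y)$. Let $\mathcal C_\rho$ be the kernel of the
action of $\mathcal C$ on $\rho$. We must show that $\mathcal C_\rho=\mathcal C$.
Since $d\le2$ and $N\ge4$, the group $\GG$ is isotropic at every finite place.

\begin{lem}\label{normal}
Under the hypotheses of Proposition~\ref{csp}, $\mathcal C_\rho$ is normal in
$\widehat G$.
\end{lem}

\begin{proof}
Put $\nu=2\cdot N!$. Let $\gamma\in\Gamma$ be regular semisimple, with centraliser
$\TT$. The splitting field $L$ of this torus contains $E$, and $[L:k]$ divides
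$\nu$. For $t\in\TT(\Af)$, the element $\gamma$ fixes $ty_0$. Put
$c(t)=\tr(\gamma\,|\,\rho_{ty_0})$. We claim that
\begin{equation}\label{power}
c(t^\nu)=c(1).
\end{equation}

Let $\Sigma\subset\TT(\Af)$ be the group of periods of $c$. It contains $\TT(k)$
and $\TT(\Af)\cap K$, so it is open and of finite index. For almost all $\ell\in S$
which split completely in $L$, the torus $\TT(k_\ell)$ is diagonal in a basis of
$\mathcal O_\ell^N$. For such a prime and any coroot $\alpha^\vee$, the pair
$(ty_0,\,t\alpha^\vee(\varpi_\ell)y_0)$ is an $\ell$-edge fixed by $\gamma$.
Stability gives $\alpha^\vee(\varpi_\ell)\in\Sigma$.

Let $\chi$ be a character of $\TT(\Af)/\Sigma$ and $\alpha^\vee$ a coroot of $\TT$
over $L$. Then $\chi\circ N_{L/k}\circ\alpha^\vee$ is a Hecke character of $L$ of
finite order. It is trivial at almost all primes of $L$ above the primes of $S$
which split completely in $L$. By class field theory and ampleness, it is trivial.
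As $\GG$ is simply connected, the coroots generate the cocharacter lattice. So
$\chi\circ N_{L/k}=1$, and $\chi^\nu=1$. This proves \eqref{power}.

Now let $p$ be any finite place, $\TT_0$ a maximal $k_p$-torus of $\GG$, and
$t_0\in\TT_0(k_p)$. Put $y=t_0^\nu y_0$. The elements of $\widehat G$ which fix
$y_0$ and $y$, and act trivially on $\rho_{y_0}$ and $\rho_y$, form an open
subgroup. This subgroup contains a lift $\hat x$ of a regular element of
$\TT_0(k_p)$. Given $b\in\mathcal C$, approximate $\hat xb$ by $\gamma\in\Gamma$.
Over $k_p$, the centraliser of $\gamma$ is conjugate to $\TT_0$ by an element close
to $1$. It therefore contains an element $t$ with $t^\nu y_0=y$. By \eqref{power}
and continuity, $\hat xb$ has the same trace on $\rho_y$ and on $\rho_{y_0}$. Hence
so does $b$. Thus $\rho_y\cong\rho_{y_0}$ as $\mathcal C$-modules, and the lifts of
$t_0^\nu$ normalise $\mathcal C_\rho$.

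As $\TT_0$ and $t_0$ vary, the elements $t_0^\nu$ generate a non-central normal
subgroup of $\GG(k_p)$. This is all of $\GG(k_p)$ \cite[\S7.2]{PlR}. The normaliser
of $\mathcal C_\rho$ is open and contains the inverse image of every $\GG(k_p)$, so
it is $\widehat G$.
\end{proof}

\begin{lem}\label{meta}
If $d\le2$, a class in $H^2(\GG(\Af),\R/\Z)$ which is trivial on $\GG(k)$ is
trivial.
\end{lem}

\begin{proof}
The main theorem of Prasad and Rapinchuk \cite{PR96} gives this conclusion for an
absolutely almost simple, simply connected group whose points at some real place do
not form a simply connected Lie group. This settles the case $d=1$. For unitary
groups over non-commutative division algebras, their theorem carries an extra
hypothesis. We therefore reduce the case $d=2$ to their theorem for groups of type
$A_1$.

By \cite{Mo}, it suffices to show that the class is trivial on each $\GG(k_p)$. We
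use two results of Prasad and Raghunathan \cite{PRag}; see also \cite[\S1]{PR96}.
Restriction on $H^2$ is injective from the isotropic group $\GG(k_p)$ to the
subgroup of rank one attached to a long relative root. It is also injective from
$SL_2(D_p)$ to $SL_2(L_p)$, where $L_p$ is a maximal unramified subfield of a local
division algebra $D_p$.

Suppose that $D$ splits above $p$. By weak approximation, choose $w\in W$ such that
$SU(wD)$ is $SU(1,1)$ at $v_0$ and a long root subgroup $SL_2(k_p)$ at $p$. The
group $SU(wD)$ has type $A_1$. So the class is trivial on it, and hence on
$\GG(k_p)$.

Otherwise $\GG(k_p)=SL_{N/2}(D_p)$. Choose orthogonal vectors $w_1,w_2$ such that,
at $v_0$, the space $w_1D$ is definite and $w_2D$ is indefinite. Put
$b=\langle w_1,w_1\rangle^{-1}\langle w_2,w_2\rangle\in D$. After multiplying $w_2$
by an element of $D^\times$, we may assume that $b$ generates an unramified
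quadratic extension $L_p$ of $k_p$. The endomorphism $\mathrm{diag}(b,b)$ of
$w_1D\oplus w_2D$ is self-adjoint, so $k'=k(b)$ is a quadratic field over $k$. It
splits at $v_0$, because $w_1D$ is definite there. The derived group of the
centraliser of this endomorphism in $SU(w_1D\oplus w_2D)$ is the restriction of
scalars of a $k'$-group of type $A_1$. It is $SU(2)\times SU(1,1)$ at $v_0$ and
$SL_2(L_p)$ at $p$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{csp}]
Since $\GG$ is isotropic at all finite places, the Margulis--Platonov conjecture
says that $\GG(k)$ has no proper non-central normal subgroup. For $d=1$ this is
classical \cite{Ch}, \cite[Ch.~9]{PlR}. For $d=2$ we take it from \cite{OAI}.

By Lemma~\ref{normal}, $\GG(k)$ acts by conjugation on the finite group
$\mathcal C/\mathcal C_\rho$, and this action must be trivial. By density,
$\mathcal C/\mathcal C_\rho$ is central in $\widehat G/\mathcal C_\rho$. This
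central extension of $\GG(\Af)$ splits over $\GG(k)$. By Lemma~\ref{meta}, every
character of $\mathcal C/\mathcal C_\rho$ extends to a continuous character of
$\widehat G$. The extension is trivial on the dense perfect subgroup $\GG(k)$.
Hence $\mathcal C=\mathcal C_\rho$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that the conclusion fails. By Lemma~\ref{Lp}, there are pairwise distinct
irreducible congruence representations $V_j$, and eigenforms of degree $1$ with
coefficients in $\rho\otimes V_j$, whose eigenvalues tend to $0$. The Laplacian
preserves types. After passing to a subsequence, and to dual representations if
necessary, we may assume that these forms have type $(1,0)$ and coefficients in
$\Hom(V_j,\rho)$.

The group $K$ is topologically finitely generated, and its open subgroups have
finite abelianisation. By Jordan's theorem, it has finitely many irreducible
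representations of each dimension. Thus $r_j=\log_2\dim V_j$ tends to infinity. For
good $\ell$ the group $K_\ell$ is perfect, and $V_j$ is a tensor product over the
factors of $K$. So at most $r_j$ of the groups $K_\ell$ act non-trivially on $V_j$.

Fix $L'$ and $\theta$ as in the definition of an ample set. By the Chebotarev
theorem, for large $j$ we can choose distinct good primes $\ell_1,\ell_2,\ell_3$
such that each $K_{\ell_a}$ acts trivially on $V_j$, the Frobenius of $\ell_1$ is
conjugate to $\theta$, and
$$r_j^2\le q_1\le2r_j^2,\qquad q_1^N\le q_2,q_3\le2q_1^N .$$
Then $q_a^2=o(\dim V_j)$. By Proposition~\ref{asymp}, we have $d\le2$, and $\rho$ is
asymptotically stable along the three sequences. By Proposition~\ref{cube}, $\rho$
is stable at infinitely many of the primes $\ell_1$. As $L'$ and $\theta$ were
arbitrary, $\rho$ is stable on an ample set. By Proposition~\ref{csp} it is a
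congruence representation, contrary to our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose a torsion-free congruence subgroup $\Gamma$, and a normal subgroup $\Gamma'$
of finite index in $\Gamma$, such that $\Gamma'\bs X$ covers $M$. Every congruence
cover of $M$ is covered by $(\Gamma'\cap\Delta)\bs X$ for some congruence subgroup
$\Delta\subset\Gamma$. We have
$$\C[\Gamma/(\Gamma'\cap\Delta)]\subset\C[\Gamma/\Gamma']\otimes\C[\Gamma/\Delta].$$
So it suffices to bound from below the non-zero spectrum with coefficients in
$\rho\otimes V$. Here $\rho$ is one of the finitely many irreducible
representations of $\Gamma/\Gamma'$, and $V$ is an irreducible congruence
representation. If $\rho$ is a congruence representation, (G1) gives the bound.
Otherwise Theorem~\ref{T2} gives it for all but finitely many $V$. For each
remaining $V$, the spectrum is discrete near $0$ by Lemma~\ref{Lp}.
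\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
Write $\C[\Gamma/\Gamma']=\C\oplus\sigma$. As $\Gamma'$ is dense in $K$, no
constituent of $\sigma$ is a congruence representation, and $\Gamma'\Delta=\Gamma$.
By Shapiro's lemma,
$$b_1(\Gamma'\cap\Delta)-b_1(\Delta)
=\sum_V\dim V^\Delta\cdot\dim H^1(\Gamma,\sigma\otimes V),$$
where $V$ runs over the irreducible congruence representations. The first
cohomology is represented by harmonic $L^2$ forms, by \cite{Zu} in the non-compact
case. By Theorem~\ref{T2}, only a fixed finite set of $V$ contributes.
\end{proof}

\noindent\textbf{Remark.} For $n=2$ the method fails at two essential points. The
integral which gives \eqref{upper} is unbounded, even if one assumes the Ramanujan
conjecture. Moreover $m$ is then of order $q^2$, so the diagonal part of
$\mathbf h$ in Proposition~\ref{asymp} can no longer be discarded.

\begin{thebibliography}{99}\small

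\bibitem{AJ} J.~Adams, J.~Johnson, Endoscopic groups and packets of non-tempered
representations, \emph{Compositio Math.} 64 (1987).

\bibitem{AMR} N.~Arancibia, C.~M{\oe}glin, D.~Renard, Paquets d'Arthur des groupes
classiques et unitaires, \emph{Ann. Fac. Sci. Toulouse} 27 (2018).

\bibitem{Ar} J.~Arthur, A stable trace formula III, \emph{Ann. of Math.} 158
(2003).

\bibitem{AGIKMS} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'{\i}nguez,
S.~W.~Shin, Local intertwining relations and co-tempered $A$-parameters of
classical groups, arXiv:2410.13504.

\bibitem{BC05} N.~Bergeron, L.~Clozel, \emph{Spectre automorphe des vari\'et\'es
hyperboliques et applications topologiques}, Ast\'erisque 303 (2005). Numbering as
in arXiv:math/0411385.

\bibitem{BC13} N.~Bergeron, L.~Clozel, Quelques cons\'equences des travaux
d'Arthur pour le spectre et la topologie des vari\'et\'es hyperboliques,
\emph{Invent. Math.} 192 (2013).

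\bibitem{BC17} N.~Bergeron, L.~Clozel, Sur le spectre et la topologie des
vari\'et\'es hyperboliques de congruence: les cas complexe et quaternionien,
\emph{Math. Ann.} 368 (2017); arXiv:1406.3765.

\bibitem{BMM} N.~Bergeron, J.~Millson, C.~M{\oe}glin, The Hodge conjecture and
arithmetic quotients of complex balls, \emph{Acta Math.} 216 (2016).

\bibitem{BLR} M.~Blum, M.~Luby, R.~Rubinfeld, Self-testing/correcting with
applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993).

\bibitem{Br} R.~Brooks, The spectral geometry of a tower of coverings,
\emph{J. Differential Geom.} 23 (1986).

\bibitem{Ch} V.~I.~Chernousov, On projective simplicity of certain groups of
rational points over algebraic number fields, \emph{Math. USSR-Izv.} 34 (1990).

\bibitem{Cl93} L.~Clozel, On the cohomology of Kottwitz's arithmetic varieties,
\emph{Duke Math. J.} 72 (1993).

\bibitem{Cl03} L.~Clozel, D\'emonstration de la conjecture $\tau$,
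\emph{Invent. Math.} 151 (2003).

\bibitem{HD} C.~Halleck-Dub\'e, The weighted fundamental lemma for non-split
groups, arXiv:2611.26750.

\bibitem{HM} R.~Howe, C.~Moore, Asymptotic properties of unitary representations,
\emph{J. Funct. Anal.} 32 (1979).

\bibitem{JS} H.~Jacquet, J.~Shalika, On Euler products and the classification of
automorphic representations I, \emph{Amer. J. Math.} 103 (1981).

\bibitem{KS} D.~Kelmer, L.~Silberman, A uniform spectral gap for congruence covers
of a hyperbolic manifold, \emph{Amer. J. Math.} 135 (2013).

\bibitem{KMP} P.~Kravchuk, D.~Maz\'a\v{c}, S.~Pal, Automorphic spectra and the
conformal bootstrap, \emph{Commun. Amer. Math. Soc.} 4 (2024).

\bibitem{LRS} W.~Luo, Z.~Rudnick, P.~Sarnak, On the generalized Ramanujan
conjecture for $GL(n)$, \emph{Proc. Sympos. Pure Math.} 66 (1999).

\bibitem{Mok} C.~P.~Mok, Endoscopic classification of representations of
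quasi-split unitary groups, \emph{Mem. Amer. Math. Soc.} 235 (2015).

\bibitem{Mo} C.~Moore, Group extensions of $p$-adic and adelic linear groups,
\emph{Publ. Math. IH\'ES} 35 (1968).

\bibitem{OAI} OpenAI, The Margulis--Platonov conjecture over number fields,
preprint, September 2026, github.com/openai/math.

\bibitem{PlR} V.~Platonov, A.~Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, 1994.

\bibitem{PRag} G.~Prasad, M.~S.~Raghunathan, Topological central extensions of
semi-simple groups over local fields I, II, \emph{Ann. of Math.} 119 (1984).

\bibitem{PR96} G.~Prasad, A.~Rapinchuk, Computation of the metaplectic kernel,
\emph{Publ. Math. IH\'ES} 84 (1996).

\bibitem{PR16} G.~Prasad, A.~Rapinchuk, On the congruence kernel for simple
algebraic groups, \emph{Proc. Steklov Inst. Math.} 292 (2016).

\bibitem{Th} J.~G.~Thompson, Hecke operators and noncongruence subgroups (with a
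letter from J.-P.~Serre), in \emph{Group theory (Singapore, 1987)}, de Gruyter,
1989.

\bibitem{Zu} S.~Zucker, $L_2$ cohomology of warped products and arithmetic groups,
\emph{Invent. Math.} 70 (1982).

\end{thebibliography}
\end{document}
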